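# A Künneth theorem for the Hochschild cohomology of Hopf-twisted tensor products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Briggs and Witherspoon described the Hochschild cohomology of a tensor product twisted by a bicharacter, as a Gerstenhaber algebra, in terms of its two factors. We extend this to twists by any Hopf algebra $H$ with bijective antipode, acting on one factor and coacting on the other. We also lift the description to the brace algebra of cochains. When $H$ is semisimple and cosemisimple, Hochschild cohomology becomes a direct sum over the simple Yetter–Drinfeld modules, with explicit cup product and bracket. For finite-dimensional $H$ this condition is also necessary.

## 1. Introduction

### 1.1 Previous results

Let $k$ be a field. Let $R$ and $S$ be algebras graded by abelian groups $A$ and $B$, and let $t:A\times B\to k^\times$ be a bicharacter. Under finiteness assumptions, Briggs and Witherspoon [BW] proved
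$$
\mathrm{HH}^*(R\otimes^tS,\,M\otimes^tN)\cong\bigoplus_{a\in A,\ b\in B}\mathrm{HH}^*(R,M_{\hat b})^a\otimes \mathrm{HH}^*(S,{}_{\hat a}N)^b. \tag{1}
$$
Here $\hat b=t(-,b)$ twists the right action on $M$, and $\hat a=t(a,-)$ twists the left action on $N$. They also described the cup product and the bracket. This extended work of Le–Zhou [LZ] for $t=1$, and of Bergh–Oppermann [BO] and Grimley–Nguyen–Witherspoon [GNW] on the untwisted summands. Antrobus [An] has since added the BV operator for Frobenius algebras, again for bicharacter twists.

Beyond bicharacters, two kinds of results are known.

- For general twisted tensor products there are resolutions [GG, SW] and methods for computing brackets on them [KMOOW]. These do not express the answer through cohomological invariants of the factors.
- For smash products $R\#H$ there is Ştefan's spectral sequence [St]. For finite-dimensional $H$, Negron [Ne] showed that $\mathrm{HH}^*(R,R\#H)$ is a braided commutative Yetter–Drinfeld algebra. Its ring of invariants is $\mathrm{HH}^*(R\#H)$ when $H$ is semisimple and cosemisimple. Here the second factor is $H$ itself.

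The closing remark of [BW] considers a group that acts on $R$ and grades $S$, but requires the group to be abelian and the action to be diagonalizable.

### 1.2 Setting

Let $H$ be a Hopf algebra with counit $\varepsilon$ and bijective antipode $\gamma$. Modules and comodules are left $H$-modules and left $H$-comodules. Let $R$ be a module algebra and $S$ a comodule algebra. Then $\Lambda=R\#S$ is the space $R\otimes S$ with product
$$(r\otimes s)(r'\otimes s')=r(s_{-1}r')\otimes s_0s'.$$
This class contains:

- bicharacter twists, with $H=kB$;
- twists by any group that acts on $R$ and grades $S$;
- smash products, and braided tensor products of Yetter–Drinfeld algebras;
- Ore extensions with bijective endomorphism, taking $H=k\langle g^{\pm1},y\rangle$ with $\Delta y=y\otimes1+g\otimes y$, and $S=k[y]$.

Proposition 7 characterizes the class intrinsically when $\dim S<\infty$.

Let $\mathcal A$ be the category of $R$-bimodules in modules, and $\mathcal B$ that of $S$-bimodules in comodules. Let $\mathcal{YD}$ be the category of Yetter–Drinfeld modules. Its objects are modules and comodules satisfying $(hv)_{-1}\otimes(hv)_0=h_1v_{-1}\gamma(h_3)\otimes h_2v_0$.

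Let $M\in\mathcal A$ and $N\in\mathcal B$, and let $X$ be a module and $Y$ a comodule. The formulas
$$r(x\otimes y)r'=rx(y_{-1}r')\otimes y_0,\qquad s(x\otimes y)s'=s_{-1}x\otimes s_0ys' \tag{2}$$
make $M\otimes Y$ an $R$-bimodule and $X\otimes N$ an $S$-bimodule. Together they make $M\otimes N$ a $\Lambda$-bimodule, denoted $M\#N$. For $V\in\mathcal{YD}$ we have $M\otimes V\in\mathcal A$ and $V\otimes N\in\mathcal B$.

Let $P$ and $Q$ be the bar resolutions of $R$ and $S$. Define
$$C(R,M;V)=\operatorname{Hom}_{\mathcal A}(P\otimes V,M),\qquad C(S,N;V)=\operatorname{Hom}_{\mathcal B}(Q,V\otimes N),$$
with cohomology $\mathrm{HH}^*(R,M;V)$ and $\mathrm{HH}^*(S,N;V)$. Their terms in degree $n$ are $\operatorname{Hom}_H(R^{\otimes n}\otimes V,M)$ and $\operatorname{Hom}^H(S^{\otimes n},V\otimes N)$. The first complex does not involve $S$, and the second does not involve $R$. We call $V$ the *label* of a cochain.

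For a morphism $u$ of labels, put $fu=f\circ(1\otimes u)$ and $ug=(u\otimes1)\circ g$. Let
$$T(M,N)=C(R,M;-)\otimes_{\mathcal{YD}}C(S,N;-)$$
be the complex spanned by the tensors $f\otimes g$ of equally labelled cochains, modulo $fu\otimes g=f\otimes ug$. The *Künneth map* is
$$\Phi:T(M,N)\to\operatorname{Hom}_{\Lambda^e}(P\#Q,M\#N),\qquad f\otimes g\mapsto f\boxtimes g:=(f\otimes1)(1\otimes g).$$

Each factor carries its own operations. Take $M=R$ and $N=S$. Let $f,g$ have label $V$ and degrees $m,n$. Let $f',g'$ have label $V'$ and degrees $m',n'$. Bold letters denote elements of tensor powers. In the formulas for $g$ and $g'$, write $g(\mathbf s)=v\otimes y$ and $g'(\mathbf s')=v'\otimes y'$, suppressing sums. Define
$$
\begin{aligned}
(f\smile f')(\mathbf r,\mathbf r';v\otimes v')&=(-1)^{mm'}f(\mathbf r;v_0)\,f'(\gamma^{-1}(v_{-1})\mathbf r';v'),\\
(g\smile g')(\mathbf s,\mathbf s')&=(-1)^{nn'}\,v\otimes y_{-1}v'\otimes y_0y',\\
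(f\circ_if')(\mathbf r,\mathbf r',\mathbf r'';v'\otimes v)&=f\big(\mathbf r,\ f'(\mathbf r';v'_0),\ \gamma^{-1}(v'_{-1})\mathbf r'';\ v\big),\\
(g\circ_ig')(\mathbf s,\mathbf s',\mathbf s'')&=\mathbf s_{-1}v'\otimes g(\mathbf s_0,y',\mathbf s'').
\end{aligned}
$$
In the last two lines $\mathbf r$ and $\mathbf s$ have length $i-1$. The cup products also make sense when $f'$ and $g'$ have arbitrary coefficients $M$ and $N$. Put $f\circ f'=\sum_i(-1)^{(i-1)(m'-1)}f\circ_if'$, and define $g\circ g'$ likewise.

### 1.3 New results

Call an algebra $FP_\infty$ if it has a resolution by finitely generated free bimodules. Examples are finite-dimensional algebras and algebras with noetherian enveloping algebra.

**Theorem A (any $H$).**

1. If $R$ is $FP_\infty$ or $\dim N<\infty$, then $\Phi$ is a quasi-isomorphism. Thus $T(M,N)$ computes $\mathrm{HH}^*(\Lambda,M\#N)$.
2. If $R$ is $FP_\infty$, then $\mathrm{HH}^*(R,M\otimes H)$ is a graded Yetter–Drinfeld module, and there is a spectral sequence
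$$E_2^{ij}=\operatorname{Ext}^i_{\mathcal B}\big(S,\ \mathrm{HH}^j(R,M\otimes H)\otimes N\big)\ \Longrightarrow\ \mathrm{HH}^{i+j}(\Lambda,M\#N).$$
3. The spaces $T(R,S)^{n,n}$ form an operad with multiplication under
$$(f\otimes g)\circ_i(f'\otimes g')=(f\circ_if')\otimes(g\circ_ig').$$
This operad embeds in the endomorphism operad of $\Lambda$. The resulting map of brace algebras to the Hochschild complex $C^*(\Lambda,\Lambda)$ is a quasi-isomorphism if $R$ is $FP_\infty$. It is an isomorphism if $R$ or $S$ is finite-dimensional.

By [GV, MS], part 3 determines the dg Lie algebra and the $E_2$-algebra of Hochschild cochains.

**Theorem B (decomposition).** Let $R$ and $S$ be $FP_\infty$, and assume one of the following.

- (a) $H$ is finite-dimensional, semisimple and cosemisimple.
- (b) $H=kB$, and the actions on $R$ and $M$ come from $A$-gradings and a bicharacter.
- (c) $H=kG$ for any group $G$, acting on $R$ and $M$ through a finite quotient whose order is invertible in $k$.

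Then $\Phi$ induces an isomorphism
$$
\bigoplus_{V\in\mathcal{YD}\ \mathrm{simple}}\mathrm{HH}^*(R,M;V)\otimes_{\operatorname{End}_{\mathcal{YD}}(V)}\mathrm{HH}^*(S,N;V)\ \xrightarrow{\ \cong\ }\ \mathrm{HH}^*(R\#S,M\#N), \tag{3}
$$
where the sum is over isomorphism classes.

Conversely, let $\dim H<\infty$. If (3) is surjective in degree $0$ for all finite-dimensional $R$ and $S$, with $M=R$ and $N=S$, then (a) holds.

For the next theorem, let $c:V\otimes V'\to V'\otimes V$ and $c':V'\otimes V\to V\otimes V'$ be the braidings. Put $u=1-c'c$, and define
$$[f,f']=(f\circ f')c-(-1)^{(m-1)(m'-1)}f'\circ f,\qquad [g,g']=c'(g\circ g')-(-1)^{(n-1)(n'-1)}g'\circ g.$$

**Theorem C (Gerstenhaber structure, any $H$).**

1. Under $\Phi$, the cup product on $\mathrm{HH}^*(\Lambda)$ and its action on $\mathrm{HH}^*(\Lambda,M\#N)$ are induced by
$$(f\otimes g)\smile(f'\otimes g')=(-1)^{nm'}(f\smile f')\otimes(g\smile g').$$
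The Gerstenhaber bracket is induced by $[x,x']=x\circ x'-(-1)^{(|x|-1)(|x'|-1)}x'\circ x$, where
$$(f\otimes g)\circ(f'\otimes g')=(-1)^{n(m'+n'-1)}(f\circ f')\otimes(g'\smile g)+(-1)^{m'(n-1)}(f\smile f')c^{-1}\otimes(g\circ g'). \tag{4}$$
2. Let $f,g,f',g'$ be cocycles, and suppose $uwu=u$ for some $w\in\operatorname{End}_{\mathcal{YD}}(V\otimes V')$. Then $[f,f'](1-wu)$ and $(1-uw)[g,g']$ are cocycles, and in cohomology
$$[f\otimes g,f'\otimes g']=(-1)^{n(m'-1)}[f,f'](1-wu)\otimes(g\smile g')+(-1)^{m'(n-1)}(f\smile f')\otimes(1-uw)[g,g'].$$
If $u$ is invertible, both the product and the bracket vanish.

Such a $w$ exists whenever $V\otimes V'$ is semisimple. So in cases (a) and (b), formula (3) describes the whole Gerstenhaber algebra in terms of the two factors.

Case (b) is the theorem of [BW]; see §7.1. Case (a) covers all finite groups of invertible order and all finite-dimensional semisimple Hopf algebras in characteristic $0$. Apart from the special cases recalled in §1.1, these results are to my knowledge new, and Theorem A(3) is new already for nontrivial bicharacters. We do not treat BV operators.

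## 2. Labelled maps

Maps of complexes have cohomological degree, and $\partial\alpha=d\alpha-(-1)^{|\alpha|}\alpha d$. The Koszul sign rule applies throughout. Labels sit in degree $0$.

For a comodule $Y$ and a module $X$, define the *crossing*
$$c_{Y,X}:Y\otimes X\to X\otimes Y,\qquad y\otimes x\mapsto y_{-1}x\otimes y_0.$$
Its inverse is $x\otimes y\mapsto y_0\otimes\gamma^{-1}(y_{-1})x$. We use three standard facts.

- **(C1)** The crossing is natural for $H$-colinear maps of $Y$ and $H$-linear maps of $X$.
- **(C2)** $c_{Y\otimes Y',X}=(c_{Y,X}\otimes1)(1\otimes c_{Y',X})$ and $c_{Y,X\otimes X'}=(1\otimes c_{Y,X'})(c_{Y,X}\otimes1)$.
- **(C3)** For $V\in\mathcal{YD}$, the map $c_{V,X}$ is $H$-linear and the map $c_{Y,V}$ is $H$-colinear.

These facts, applied to the action maps of $R$ and $S$, give the assertions following (2). Directly from (2),
$$(M\otimes V)\#N=M\#(V\otimes N)\quad\text{as $\Lambda$-bimodules.} \tag{5}$$

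For $L\in\mathcal A$ and $K\in\mathcal B$, crossings induce isomorphisms
$$
\begin{gathered}
(M\otimes V)\otimes_RL\cong(M\otimes_RL)\otimes V,\qquad K\otimes_S(V\otimes N)\cong V\otimes(K\otimes_SN),\\
\sigma=1\otimes c_{N,L}\otimes1:\ (M\#N)\otimes_\Lambda(L\#K)\xrightarrow{\ \cong\ }(M\otimes_RL)\#(N\otimes_SK)
\end{gathered}
$$
in $\mathcal A$, in $\mathcal B$, and of $\Lambda$-bimodules respectively. Indeed, $1\otimes c_{V,L}$ sends the relation $(x\otimes v)r\otimes l-x\otimes v\otimes rl$ to $\sum(xr'\otimes l'-x\otimes r'l')\otimes v'$, where $\sum r'\otimes l'\otimes v'=c_{V,R\otimes L}(v\otimes r\otimes l)$. Since $c_{V,R\otimes L}$ is bijective, the spaces of relations correspond. The same argument handles relations over $S$, and the relations over $\Lambda$ are generated by those over $R$ and $S$.

The action map $\Lambda\otimes(R^{\otimes p}\otimes S^{\otimes q})\otimes\Lambda\to P_p\#Q_q$ is a composite of crossings, hence bijective. So $P\#Q$ is a free bimodule resolution of $\Lambda$, as in [GG, SW]. Likewise $P_p\otimes Y$ is the free $R$-bimodule on $R^{\otimes p}\otimes Y$.

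A *map with label $V$* is a morphism $\alpha:M\otimes V\to M'$ in $\mathcal A$, or a morphism $\beta:N\to V\otimes N'$ in $\mathcal B$. By (5),
$$\alpha\boxtimes\beta=(\alpha\otimes1)(1\otimes\beta):M\#N\to M'\#N'$$
is a bimodule map. We have $\alpha u\boxtimes\beta=\alpha\boxtimes u\beta$ for a morphism $u$ of labels, and
$$\partial(\alpha\boxtimes\beta)=\partial\alpha\boxtimes\beta+(-1)^{|\alpha|}\alpha\boxtimes\partial\beta.$$
In particular $\Phi$ is a well-defined chain map.

If $\alpha',\beta'$ have label $V'$, the composites $\alpha\alpha':=\alpha\circ(\alpha'\otimes1_V)$ and $\beta\beta':=(1_{V'}\otimes\beta)\circ\beta'$ have label $V'\otimes V$. We tensor labelled maps with objects, over $R$ or $S$, by
$$
\begin{aligned}
L\triangleright\alpha&=1\otimes\alpha,& \alpha\triangleleft L&=(\alpha\otimes1)(1\otimes c_{V,L}^{-1}),\\
K\triangleright\beta&=(c_{K,V}\otimes1)(1\otimes\beta),& \beta\triangleleft K&=\beta\otimes1.
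\end{aligned}
$$
By (C1), these operations commute with change of label.

**Lemma 1.** Let $\alpha,\beta$ have label $V$, and let $\alpha',\beta'$ have label $V'$.

(i) For composable maps, $(\alpha\boxtimes\beta)(\alpha'\boxtimes\beta')=(-1)^{|\beta||\alpha'|}\,\alpha\alpha'\boxtimes\beta\beta'$.

(ii) Under the identifications $\sigma$,
$$(\alpha\boxtimes\beta)\otimes_\Lambda1_{L\#K}=(\alpha\triangleleft L)\boxtimes(\beta\triangleleft K),\qquad 1_{L\#K}\otimes_\Lambda(\alpha\boxtimes\beta)=(L\triangleright\alpha)\boxtimes(K\triangleright\beta).$$

(iii) If $\alpha':L\otimes V'\to L'$ and $\beta':K\to V'\otimes K'$, then
$$
\begin{aligned}
(M'\triangleright\alpha')(\alpha\triangleleft L)&=(-1)^{|\alpha||\alpha'|}\big((\alpha\triangleleft L')(M\triangleright\alpha')\big)\,c_{V,V'},\\
(\beta\triangleleft K')(N\triangleright\beta')&=(-1)^{|\beta||\beta'|}\,c_{V,V'}\big((N'\triangleright\beta')(\beta\triangleleft K)\big).
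\end{aligned}
$$

*Proof.* We write a composite as the list of its steps, in the order they are applied. Steps on disjoint tensor factors commute up to the Koszul sign. This proves (i).

For the first identity of (ii), $\sigma$ followed by the right side is $(c_{N,L},\beta,c_{V,L}^{-1},\alpha)$. Since $\beta$ is colinear, (C1) and (C2) give $(c_{N,L},\beta)=(\beta,c_{N',L},c_{V,L})$. What remains is $(\beta,\alpha,c_{N',L})$, which is the left side followed by $\sigma$.

For the second identity, the left side followed by $\sigma$ is $(\beta,\alpha,c_{K,M'})$. Since $\alpha$ is $H$-linear, this equals $(c_{K,M},\beta,c_{K,V},\alpha)$, which is $\sigma$ followed by the right side.

For (iii), the $H$-linearity of $\alpha'$ and the colinearity of $\beta$ give
$$(c_{V,V'},\alpha',c^{-1}_{V,L'},\alpha)=(c^{-1}_{V,L},\alpha',\alpha),\qquad(\beta',c_{N,V'},\beta)=(\beta',\beta,c_{N',V'},c_{V,V'}).$$
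Now interchange $\alpha'$ with $\alpha$, and $\beta'$ with $\beta$. ∎

## 3. Proof of Theorem A(1) and A(2)

We first represent the functor $C(R,M;-)$. The representing complex is a cochain version of Davydov's full centre [Da]; compare also [Ne].

Make $U^p=\operatorname{Hom}_k(R^{\otimes p},M)$ a module by $(h\phi)(\mathbf r)=h_2\phi(\gamma^{-1}(h_1)\mathbf r)$. Then $\operatorname{Hom}_H(R^{\otimes p}\otimes V,M)=\operatorname{Hom}_H(V,U^p)$.

For a module $U$, let $I(U)=H\otimes U$, with coaction on the first factor and action $h(z\otimes\phi)=h_1z\gamma(h_3)\otimes h_2\phi$. This is a Yetter–Drinfeld module. Composition with $\varepsilon\otimes1$ gives $\operatorname{Hom}_{\mathcal{YD}}(V,I(U))\cong\operatorname{Hom}_H(V,U)$, with inverse $\phi\mapsto(v\mapsto v_{-1}\otimes\phi(v_0))$.

Thus $Z^p=I(U^p)$ represents $C^p(R,M;-)$. Let $\mathrm{ev}_p\in C^p(R,M;Z^p)$ be the universal element. By Yoneda's lemma the $Z^p$ form a complex $Z$ in $\mathcal{YD}$, and
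$$C(R,M;V)=\operatorname{Hom}_{\mathcal{YD}}(V,Z),\qquad T(M,N)^{p,q}=C^q(S,N;Z^p). \tag{6}$$
In the second identification, $g$ corresponds to $\mathrm{ev}_p\otimes g$. This also shows that the definition of $T$ raises no set-theoretic problem.

For any two comodules $Y$ and $N$, consider the chain map
$$\Phi_{Y,N}:\operatorname{Hom}^H(Y,Z\otimes N)\to\operatorname{Hom}_{R^e}(P\otimes Y,M\otimes N),\qquad g\mapsto(\mathrm{ev}\otimes1)(1\otimes g).$$

**Lemma 2.** Each $Z^p\otimes N$ is an injective comodule. The map $\Phi_{Y,N}$ is injective. It is bijective if $R$ or $N$ is finite-dimensional, and it is a quasi-isomorphism if $R$ is $FP_\infty$.

*Proof.* The map $z\otimes\phi\otimes y\mapsto zy_{-1}\otimes\phi\otimes y_0$ identifies $Z^p\otimes N$ with the cofree comodule on the vector space $U^p\otimes N$. It commutes with $\varepsilon\otimes1\otimes1$. So $Z^p\otimes N$ is injective, and in degree $p$ the map $\Phi_{Y,N}$ is the canonical map
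$$\operatorname{Hom}_k\big(Y,\operatorname{Hom}_k(R^{\otimes p},M)\otimes N\big)\to\operatorname{Hom}_k(R^{\otimes p}\otimes Y,M\otimes N). \tag{7}$$
This is injective, and it is bijective if $R$ or $N$ is finite-dimensional.

Now let $R$ be $FP_\infty$. Suppose first that $\dim Y<\infty$. Tensoring a resolution of $R$ by finitely generated free bimodules with $Y$ gives such a resolution of $R\otimes Y$. So the cohomology $\operatorname{Ext}^*_{R^e}(R\otimes Y,M\otimes N)$ of the target commutes with directed unions in $N$. The cohomology of the source does too. Since $N$ is the union of its finite-dimensional subcomodules, $\Phi_{Y,N}$ is a quasi-isomorphism.

For general $Y$, let $D(Y)$ be the cone of $\Phi_{Y,N}$. By (7), the contravariant functor $D$ is exact and turns colimits into limits. The socle filtration $0=Y_0\subset Y_1\subset\cdots$ exhausts $Y$, and its quotients are direct sums of finite-dimensional comodules. So each $D(Y_{i+1}/Y_i)$ is a product of acyclic complexes. By induction each $D(Y_i)$ is acyclic. Finally $D(Y)$ is the limit of a tower of surjections between acyclic complexes, so it is acyclic [We, 3.5.8]. ∎

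Up to signs, $\Phi_{S^{\otimes q},N}$ is the $q$-th row of the map $\Phi$ of first-quadrant double complexes. This proves A(1). It also shows that $\Phi$ is always injective.

For A(2), note that the forgetful functor from $\mathcal B$ to $S$-bimodules has an exact right adjoint $L\mapsto H\otimes L$. Here $H$ coacts on the first factor, and $s(z\otimes l)s'=s_{-1}zs'_{-1}\otimes s_0ls'_0$. Hence $\mathcal B$ has enough injectives, and
$$\operatorname{Ext}^*_{\mathcal B}(S,H\otimes L)=\operatorname{Ext}^*_{S^e}(S,L). \tag{8}$$
The forgetful functor from $\mathcal B$ to comodules has the exact left adjoint $Y\mapsto S\otimes Y\otimes S$. Hence
$$\operatorname{Ext}^{>0}_{\mathcal B}(Q_q,K)=0\quad\text{whenever $K\in\mathcal B$ is injective as a comodule.} \tag{9}$$
By (6), (9) and Lemma 2, the complex $T(M,N)$ computes $\mathrm{RHom}_{\mathcal B}(S,Z\otimes N)$.

It remains to identify the cohomology of $Z$. For any comodule $Y$, the map $1\otimes\varepsilon$ gives a natural isomorphism
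$$\operatorname{Hom}^H(k,Y\otimes H)\cong Y, \tag{10}$$
with inverse $y\mapsto y_0\otimes\gamma^{-1}(y_{-1})$. So $\Phi_{k,H}$ identifies the cohomology of $Z$ with $\mathrm{HH}^*(R,M\otimes H)$. The hyper-Ext spectral sequence now gives A(2). ∎

For $S=N=H$, the object $V\otimes H$ is isomorphic to the value of the above right adjoint on $V$ with trivial right action. By (8) the $E_2$-page is then $\operatorname{Ext}^i_H(k,\mathrm{HH}^j(R,M\otimes H))$, as in [St].

## 4. Proof of Theorem B

**Lemma 3.** If $H$ is cosemisimple and $S$ is $FP_\infty$, then $\mathrm{HH}^*(S,N;-)$ commutes with direct sums.

*Proof.* All comodules are injective, so (9) gives $\mathrm{HH}^*(S,N;V)=\operatorname{Ext}^*_{\mathcal B}(S,V\otimes N)$. We show by induction on $i$ that
$$\bigoplus_j\operatorname{Ext}^i_{\mathcal B}(S,K_j)\to\operatorname{Ext}^i_{\mathcal B}\Big(S,\bigoplus_jK_j\Big)$$
is bijective for every family $(K_j)$. By (8), this holds in all degrees for families of the form $(H\otimes L_j)$.

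The coactions give exact sequences $0\to K_j\to H\otimes K_j\to K'_j\to0$. Compare their long exact sequences. The four lemma and the inductive hypothesis give injectivity in degree $i$ for every family, including $(K'_j)$. The five lemma then gives bijectivity. ∎

**Lemma 4.** In cases (a), (b) and (c), $Z$ is homotopy equivalent to a complex of semisimple objects of $\mathcal{YD}$.

*Proof.* (a) For finite-dimensional $H$, the category $\mathcal{YD}$ is equivalent to the category of modules over the Drinfeld double. The double is semisimple if and only if $H$ is semisimple and cosemisimple [Ra].

(b) Let $k_{\chi,b}$ be the one-dimensional Yetter–Drinfeld module of degree $b$ with character $\chi$. By Lemma 2 with $N=k$ and $Y$ one-dimensional, the part of $Z$ of degree $-b$ is
$$\operatorname{Hom}_{R^e}(P_{\widehat{-b}},M)=\operatorname{Hom}_{R^e}(P,M_{\hat b}).$$
The group $B$ acts on it by conjugation.

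By Schanuel's lemma, $R$ has an $A$-graded resolution $P'$ by finitely generated graded free bimodules. A homotopy equivalence $P\simeq P'$, and its homotopies, can be chosen to preserve $A$-degree. They then commute with $B$. Finally $\operatorname{Hom}_{R^e}(P'_p,M_{\hat b})$ is the direct sum of its homogeneous parts, and the part of $A$-degree $a$ is a sum of copies of $k_{\hat a,-b}$.

(c) Taking homogeneous components identifies $\mathcal{YD}$ with the product, over conjugacy classes $[g]$, of the module categories of the centralizers $C_G(g)$. The $g$-component of $Z^p$ is $U^p$. It is semisimple over $C_G(g)$ by Maschke's theorem. ∎

In all three cases $H$ is cosemisimple. By (6) and Theorem A(1), the map (3) is the evaluation map
$$\bigoplus_V\mathcal H^*\big(\operatorname{Hom}_{\mathcal{YD}}(V,Z)\big)\otimes_{\operatorname{End}(V)}\mathrm{HH}^*(S,N;V)\to\mathcal H^*\big(\operatorname{Tot}C(S,N;Z)\big),$$
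where $\mathcal H^*$ denotes cohomology. Both sides are homotopy invariant functors of $Z$. A complex of semisimple objects is homotopy equivalent to its cohomology. So by Lemma 4 we may assume that $Z$ is semisimple with zero differential, and then that it is concentrated in one degree.

Both sides now commute with direct sums in $Z$: the left because each $V$ is simple, and the right by Lemma 3. For simple $Z$ the map is bijective by Schur's lemma. This proves (3).

For the converse, let $X\in\mathcal{YD}$ be the regular representation of the Drinfeld double. Take the square-zero extensions $R=k\oplus X$ and $S=k\oplus H$, where $H$ is the regular comodule. Grade them with $X$ and $H$ in degree $1$. The component $X\otimes H$ of $\Lambda$ of bidegree $(1,1)$ is central.

By (6), (7) and (10), this component is identified with
$$\operatorname{Hom}^H(k,I(X)\otimes H)\cong I(X).$$
Under this identification, the bidegree $(1,1)$ part of a tensor with simple label lies in the socle of $I(X)$. So surjectivity of (3) forces $I(X)$ to be semisimple. The coaction embeds $X$ in $I(X)$ as a Yetter–Drinfeld module. Hence the double is semisimple, and (a) holds by [Ra]. ∎

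## 5. Proof of Theorem C

### 5.1 Cup products

Write $\mu$ for the augmentations of the bar resolutions and $\Delta$ for their standard deconcatenation diagonals. These are morphisms in $\mathcal A$ or $\mathcal B$. For cochains $f$ and $g$ with coefficients in $R$ and $S$, define labelled endomorphisms of $P$ and $Q$ by
$$\lambda_f=(f\triangleleft P)\Delta,\quad\rho_f=(P\triangleright f)\Delta,\qquad\lambda_g=(g\triangleleft Q)\Delta,\quad\rho_g=(Q\triangleright g)\Delta.$$
The definitions in §1.2 give the left column below, and Lemma 1(iii) then gives the right column:
$$
\begin{aligned}
f'\lambda_f&=(-1)^{mm'}f\smile f',&\qquad f\rho_{f'}&=(f\smile f')c^{-1},\\
g'\lambda_g&=(-1)^{nn'}g\smile g',& g\rho_{g'}&=c\,(g\smile g').
\end{aligned} \tag{11}
$$

Give $P\#Q$ the diagonal $\Delta=\sigma^{-1}(\Delta\otimes\Delta)$. For a cochain $x$ on $P\#Q$, put $\lambda_x=(x\otimes1)\Delta$ and $\rho_x=(1\otimes x)\Delta$. Lemma 1(ii) gives
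$$\lambda_{f\boxtimes g}=\lambda_f\boxtimes\lambda_g,\qquad\rho_{f\boxtimes g}=\rho_f\boxtimes\rho_g. \tag{12}$$
Taking $f=\mu$ and $g=\mu$ shows that this diagonal is counital.

The cup product, and the action on cohomology with coefficients, are induced by $(x\otimes x')\Delta=(-1)^{|x||x'|}x'\lambda_x$. For $x=f\boxtimes g$ and $x'=f'\boxtimes g'$, Lemma 1(i), (11) and (12) turn this into
$$(-1)^{(m+n)(m'+n')+n'm}\,f'\lambda_f\boxtimes g'\lambda_g=(-1)^{nm'}(f\smile f')\boxtimes(g\smile g').$$

### 5.2 Brackets of arbitrary classes

Let $J:P\otimes_RP\to P$ be $(-1)^p$ times the identification $P_p\otimes_RP_{p'}=R^{\otimes(p+p'+3)}=P_{p+p'+1}$. It has degree $-1$ and satisfies $\partial J=\mu\otimes1-1\otimes\mu$ and $\mu J=0$; see [NW].

Put $\psi_f=J(P\triangleright\lambda_f)\Delta$. Since $\mu\lambda_f=f$, we get
$$\partial\psi_f=\lambda_f-\rho_f-\psi_{\partial f},\qquad\mu\psi_f=0. \tag{13}$$
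Expanding the definition gives $f\psi_{f'}=f\circ f'$. The same construction and identities apply on $Q$, and on the bar resolution of $\Lambda$.

We use Volkov's homotopy liftings [Vo]. We include a proof of the case we need in order to fix signs.

**Lemma 5.** Let $\mu:\mathbb K\to\Lambda$ be a projective bimodule resolution with a counital diagonal $\Delta$. Let $x$ and $y$ be cocycles of degrees $i$ and $j$. Suppose that $\psi_x\in\operatorname{End}_{\Lambda^e}(\mathbb K)$ has degree $i-1$ and satisfies $\partial\psi_x=\lambda_x-\rho_x$ and $\mu\psi_x=0$, and likewise for $\psi_y$. Then $x\psi_y-(-1)^{(i-1)(j-1)}y\psi_x$ represents the Gerstenhaber bracket.

*Proof.* On the bar resolution $\mathbb K'$, with the maps $\psi'$ built from $J$, this expression is Gerstenhaber's definition. Choose a comparison map $\iota:\mathbb K'\to\mathbb K$ and a homotopy $h$ with $\partial h=\Delta\iota-(\iota\otimes\iota)\Delta'$.

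Put $D_x=x\otimes1-1\otimes x$. Then
$$\zeta_x=\psi_x\iota-\iota\psi'_{x\iota}-(-1)^iD_xh$$
is a cocycle, and $\mu\zeta_x=(-1)^ixD_\mu h$. By counitality, $D_\mu h$ is a cocycle of degree $-1$ in $\operatorname{Hom}_{\Lambda^e}(\mathbb K',\mathbb K)$, hence a coboundary. So $\mu\zeta_x$ is a coboundary, and therefore so is $\zeta_x$. The same holds for $\zeta_y$.

Up to coboundaries, the two expressions for the bracket therefore differ by
$$\big((-1)^jxD_y-(-1)^{(i-1)(j-1)+i}\,yD_x\big)h.$$
This vanishes because $xD_y=-(-1)^{ij}yD_x$. ∎

Following the pattern of [GNW, OOW], define
$$\Psi(f\otimes g)=\psi_f\boxtimes\lambda_g+(-1)^{|f|}\rho_f\boxtimes\psi_g.$$
This is well defined on $T(R,S)$ because $\lambda$, $\rho$ and $\psi$ commute with change of label. By (13),
$$\partial\Psi(f\otimes g)+\Psi\partial(f\otimes g)=(\lambda_f-\rho_f)\boxtimes\lambda_g+\rho_f\boxtimes(\lambda_g-\rho_g).$$
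By (12) the right side is $\lambda_{f\boxtimes g}-\rho_{f\boxtimes g}$. Also $\mu\Psi=0$.

So for every cocycle $x\in T(R,S)$, the map $\Psi(x)$ satisfies the hypotheses of Lemma 5 for $\Phi(x)$. By Lemma 1(i),
$$(f\boxtimes g)\,\Psi(f'\otimes g')=(-1)^{n(m'-1)}f\psi_{f'}\boxtimes g\lambda_{g'}+(-1)^{m'+nm'}f\rho_{f'}\boxtimes g\psi_{g'}.$$
By (11) this is the image of (4). This proves C(1).

### 5.3 Brackets of decomposable classes

Let $f,g,f',g'$ be cocycles. Put
$$
\begin{aligned}
a&=f\smile f',&a'&=(-1)^{mm'}f'\smile f,&F&=(-1)^mf\circ f',&F'&=(-1)^{m'+mm'}f'\circ f,\\
b&=g\smile g',&b'&=(-1)^{nn'}g'\smile g,&E&=(-1)^ng\circ g',&E'&=(-1)^{n'+nn'}g'\circ g,
\end{aligned}
$$
and $\tilde a=a'c'^{-1}$. By (11) and (13),
$$\partial F=a'-ac^{-1},\qquad\partial F'=a-\tilde a,\qquad\partial E=b'-cb,\qquad\partial E'=b-c'b'.$$

Let $\eta=(-1)^{nm'+n+m}$ and $\theta=(-1)^{m+m'}$. Using (4) in both orders gives
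$$\eta\,[f\otimes g,f'\otimes g']=F\otimes b'+\theta\,ac^{-1}\otimes E+F'\otimes b+\theta\,\tilde a\otimes E'.$$

Write $\sim$ for equality modulo coboundaries. If $X$ is a cochain of degree $m+m'-1$, then $X\otimes\partial Y\sim\theta\,\partial X\otimes Y$. In particular,
$$F\otimes b'=Fc\otimes b+F\otimes\partial E\ \sim\ Fc\otimes b+\theta(a'-ac^{-1})\otimes E.$$
Also $a'\otimes E=\tilde a\otimes c'E$. Hence
$$\eta\,[f\otimes g,f'\otimes g']\sim\bar F\otimes b+\theta\,\tilde a\otimes\bar E,$$
where
$$\bar F=Fc+F'=(-1)^m[f,f'],\qquad\bar E=c'E+E'=(-1)^n[g,g'].$$

These satisfy $\partial\bar F=-\tilde au$ and $\partial\bar E=ub$. Since $uwu=u$, both $\bar F(1-wu)$ and $(1-uw)\bar E$ are cocycles. Moreover,
$$\bar Fwu\otimes b=\bar Fw\otimes\partial\bar E\ \sim\ -\theta\,\tilde a\otimes uw\bar E.$$
Therefore
$$\eta\,[f\otimes g,f'\otimes g']\sim\bar F(1-wu)\otimes b+\theta\,\tilde a\otimes(1-uw)\bar E.$$
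All four factors are now cocycles, so we may replace $\tilde a$ by the cohomologous cocycle $a$. This is the formula in C(2).

If $u$ is invertible, take $w=u^{-1}$, and the bracket vanishes. The product vanishes because $b=\partial(u^{-1}\bar E)$. ∎

## 6. Proof of Theorem A(3)

In this section all tensor powers are ungraded, so no signs occur. We use §2 for plain modules and comodules, that is, with both algebras replaced by $k$.

Let $\sigma_n:(R\otimes S)^{\otimes n}\to R^{\otimes n}\otimes S^{\otimes n}$ be the bijection that moves all factors $S$ to the right by crossings. By (C2) it can be computed block by block. Define
$$\Theta:T(R,S)^{n,n}\to\operatorname{Hom}_k(\Lambda^{\otimes n},\Lambda),\qquad\Theta(f\otimes g)=(f\boxtimes g)\,\sigma_n.$$
By Lemma 2, $\Theta$ is injective, and it is bijective if $R$ or $S$ is finite-dimensional.

For $f$ and $g$ of degree $n$, the definitions in §1.2 say that
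$$f\circ_if'=f\,\big(R^{\otimes(i-1)}\triangleright(f'\triangleleft R^{\otimes(n-i)})\big),\qquad g\circ_ig'=g\,\big(S^{\otimes(i-1)}\triangleright(g'\triangleleft S^{\otimes(n-i)})\big).$$
Both identities of Lemma 1(ii), followed by Lemma 1(i), give
$$\Theta(f\otimes g)\circ_i\Theta(f'\otimes g')=\Theta\big((f\circ_if')\otimes(g\circ_ig')\big).$$
Also $\Theta(\mathrm{id}\otimes\mathrm{id})=\mathrm{id}$, and $\Theta(\pi_R\otimes\pi_S)=\pi_\Lambda$ for the multiplication maps $\pi$. Since $\Theta$ is injective, the spaces $T(R,S)^{n,n}$ form an operad with multiplication, and $\Theta$ is a morphism of such operads. It therefore preserves the differential, the cup product and all braces [GV].

Now let $R$ be $FP_\infty$. The bar resolutions are simplicial objects of $\mathcal A$ and $\mathcal B$. So $\Phi$, with its Koszul signs omitted, is a map of bicosimplicial vector spaces. By Lemma 2 it is a quasi-isomorphism on rows, hence on total complexes. By the Eilenberg–Zilber theorem [We, 8.5.1], it is a quasi-isomorphism on diagonals.

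Apply Lemma 1(ii) to the multiplication and unit maps. It shows that the maps $\sigma_{n+2}$ identify the simplicial bar resolution of $\Lambda$ with the diagonal $(P_n\#Q_n)_n$, including the bimodule structures. Under this identification the diagonal of $\Phi$ is $\Theta$. ∎

## 7. Special cases and scope

### 7.1 Bicharacters

In case (b), the proof of Lemma 4 shows that only the labels $V=k_{\chi,-b}$ contribute to (3). For these,
$$\mathrm{HH}^*(R,M;V)=\bigoplus_{\hat a=\chi}\mathrm{HH}^*(R,M_{\hat b})^a,\qquad \mathrm{HH}^*(S,N;V)=\mathrm{HH}^*(S,{}_\chi N)^b.$$
The second equality holds because $V\otimes N$ is ${}_\chi N$ with shifted grading. So (3) is (1).

Here $c=t(a',b)^{-1}$, and $u=1-t(a',b)^{-1}t(a,b')^{-1}$ is a scalar. If $u=0$, Theorem C gives a bracket formula of the form in [BW]. If $u\neq0$, it recovers their vanishing of the product and shows that the bracket vanishes too.

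Some hypothesis like $FP_\infty$ is needed. The arXiv version of [BW] assumes only that the tensor powers of $R$ and $S$ are finite-dimensional in each degree, and this does not make the Künneth map surjective.

To see this, take $t=1$ and $R=S=k\langle x_1,x_2,\dots\rangle$ with $\deg x_i=i$. The standard length-one resolution gives
$$\mathrm{HH}^1(R)^0=\prod_{i\ge1}R^i,\qquad \mathrm{HH}^2(R\otimes S)^{0,0}=\prod_{i,j\ge1}R^i\otimes S^j.$$
The element $(\delta_{ij}\,x_i\otimes x_j)$ has infinite rank, so it does not lie in $\mathrm{HH}^1(R)^0\otimes\mathrm{HH}^1(S)^0$.

### 7.2 Nonabelian groups

**Corollary 6.** Let $k$ be algebraically closed, and let $G$ be a finite group of order invertible in $k$. Suppose $G$ acts on $R$ and grades $S$, and both algebras are $FP_\infty$. Then
$$\mathrm{HH}^*(R\#S)\cong\bigoplus_{[g],\ \xi\in\operatorname{Irr}C_G(g)}\operatorname{Hom}_{C_G(g)}\big(\xi,\mathrm{HH}^*(R,R_{g^{-1}})\big)\otimes\operatorname{Ext}^*_{\mathcal B}(S,V_{g,\xi}\otimes S).$$
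Here $V_{g,\xi}=kG\otimes_{kC_G(g)}\xi$, with $1\otimes\xi$ in degree $g$, and $\mathcal B$ is the category of $G$-graded $S$-bimodules.

*Proof.* The $V_{g,\xi}$ are the simple objects of $\mathcal{YD}$. As in the proof of Lemma 4(b), the $g$-component of $Z$ is $\operatorname{Hom}_{R^e}(P,R_{g^{-1}})$, with the conjugation action of $C_G(g)$. Apply (6) and Theorem B(a). ∎

For example, let $R$ be the complex Weyl algebra $A_n$, and let $G\subset\mathrm{Sp}_{2n}(\mathbb C)$ be finite. By [AFLS], $\mathrm{HH}^*(R,R_g)$ is one-dimensional, lies in degree $d(g)=\operatorname{rank}(g-1)$, and has trivial centralizer action. So for every $G$-graded $FP_\infty$ algebra $S$,
$$\mathrm{HH}^j(A_n\#S)\cong\bigoplus_{[g]}\operatorname{Ext}_{\mathcal B}^{\,j-d(g)}(S,V_{g,1}\otimes S).$$

For nonabelian groups, the projections in Theorem C(2) need not be $0$ or $1$. Take $G=S_3$, and let $V=V'$ be spanned by the transpositions. Then $c'c$ permutes the nine basis tensors in five orbits, so $1-wu$ has rank five.

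### 7.3 Which twisting maps are covered

Say that a twisting map $\tau:S\otimes R\to R\otimes S$ is *of Hopf type* if $\tau=c_{S,R}$ for some $H$ as in §1.2. Suppose $S$ has a finite basis $s_1,\dots,s_d$. Write
$$\tau(s_i\otimes r)=\sum_jU_{ij}(r)\otimes s_j,\qquad U\in M_d(\operatorname{End}_kR).$$
The following is a Hopf version of Tambara's construction [Ta].

**Proposition 7.** The map $\tau$ is of Hopf type if and only if there are invertible matrices $U^{(n)}\in M_d(\operatorname{End}_kR)$, for $n\in\mathbb Z$, with $U^{(0)}=U$ and $U^{(n+1)}=\big((U^{(n)})^{-1}\big)^{\mathsf T}$.

*Proof.* Suppose $\tau$ is of Hopf type, with coaction $s_i\mapsto\sum_jh_{ij}\otimes s_j$. Take $U^{(n)}$ to be the action on $R$ of the matrix $(\gamma^n(h_{ij}))$, transposed when $n$ is odd.

For the converse, consider finite-dimensional spaces $Y$ with a map $Y\otimes R\to R\otimes Y$ whose matrix $W$ satisfies
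$$W_{il}(rr')=\sum_jW_{ij}(r)W_{jl}(r'),\qquad W_{ij}(1)=\delta_{ij}. \tag{14}$$
These form a monoidal category, with tensor product as in (C2). The axioms of a twisting map say that $S$ is an algebra in this category.

The first condition in (14) reads $W\pi_R=\pi_RW_1W_2$, where $W_1$ and $W_2$ act on the two factors of $R\otimes R$. For invertible $W$, this is equivalent to $W^{-1}\pi_R=\pi_RW_2^{-1}W_1^{-1}$. So $W$ satisfies (14) if and only if $(W^{-1})^{\mathsf T}$ does. Give $Y^*$ the latter matrix. Then the equations $WW^{-1}=W^{-1}W=1$ say that evaluation $Y\otimes Y^*\to k$ and coevaluation $k\to Y^*\otimes Y$ are morphisms.

Thus the objects with matrices $U^{(n)}$ generate a full monoidal subcategory that has left and right duals. By Tannaka reconstruction [Ul], the coend $H$ of its forgetful functor is a Hopf algebra. The two kinds of duals give the antipode and its inverse. The algebra $S$ is an $H$-comodule algebra.

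The coend is spanned by matrix coefficients $h^Y_{ij}$, subject to the relations that make all morphisms colinear. So $h^Y_{ij}\mapsto W^Y_{ij}$ is a well-defined algebra map $H\to\operatorname{End}_kR$. By (14) it makes $R$ a module algebra, and by construction $c_{S,R}=\tau$. ∎

If $R$ is also finite-dimensional, the existence of each $U^{(n)}$ is a Zariski open condition on $\tau$. Consider an irreducible family of twisting maps that contains one of Hopf type, such as the flip or a bicharacter twist. Then Theorems A and C apply to every member outside a countable union of proper closed subsets.
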